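\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[a4paper,margin=1.4in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\Dbar}{\overline{\mathbb D}}
\newcommand{\Wulff}{\mathcal W_{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inner}[2]{\left\langle #1,#2\right\rangle}

\title[A short proof of the Hopf--Nitsche-type theorem]
{A short proof of the Hopf--Nitsche-type theorem for anisotropic capillary disks}
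\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53A10, 53C42, 30G20}
\keywords{anisotropic mean curvature, capillary disk, Wulff cap, Cauchy--Riemann inequality}

\begin{document}

\begin{abstract}
Lu and Xia showed that Wulff caps are the only immersed anisotropic
capillary disks of constant anisotropic mean curvature in a half
$3$-space. We give an elementary proof, based on a Codazzi equation and
one application of Stokes' theorem. It needs no analysis of umbilic
points and no elliptic theory, and it lowers the regularity assumption
from $C^{4,\alpha}$ to $C^3$.
\end{abstract}

\maketitle

\section{Introduction}

An immersed sphere of constant mean curvature in $\bR^3$ is round. This
theorem of Hopf \cite{Hopf} depends on the topology, as Wente's tori
\cite{Wente} show. Its counterpart for disks meeting a support surface
at a constant angle is due to Nitsche \cite{Nitsche}; see also Ros and
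Souam \cite{RS}. Both results are proved by showing that a holomorphic
quadratic differential vanishes.

Let $F:\bS^2\to(0,\infty)$ be a uniformly elliptic integrand, so that
\[
 A_F(\xi):=D^2F(\xi)+F(\xi)\Id>0\qquad(\xi\in\bS^2).
\]
The Cahn--Hoffman map $\Phi(\xi)=DF(\xi)+F(\xi)\xi$ embeds $\bS^2$ as a
strictly convex closed surface $\Wulff$, the Wulff shape. An immersed
surface with unit normal $\nu$ has anisotropic normal $\nu_F=\Phi(\nu)$
and anisotropic mean curvature $H_F=\tr(d\nu_F)$. For general $F$,
constancy of $H_F$ no longer makes the Hopf differential holomorphic.
Koiso and Palmer \cite{KP} nevertheless extended Hopf's theorem to this
setting, by expanding the surface at each anisotropic umbilic and
counting indices. G\'alvez and Mira \cite{GM} developed the index method
for a wide class of elliptic equations.

We are concerned with the boundary problem. Let $\bD\subset\bC$ be the
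open unit disk, $E_3=(0,0,1)$, and
$\bR^3_+=\{x\in\bR^3:\inner{x}{E_3}>0\}$. An immersion
$X:\Dbar\to\overline{\bR^3_+}$ is \emph{proper} if
$X(\bD)\subset\bR^3_+$ and $X(\partial\bD)\subset\partial\bR^3_+$. It
satisfies the \emph{anisotropic capillary boundary condition} if, for
some constant $\omega_0$,
\begin{equation}\label{eq:young}
 \inner{\nu_F}{-E_3}=\omega_0\qquad\text{on }\partial\bD.
\end{equation}
The following theorem was proved by Lu and Xia \cite[Theorem~1.1]{LX}
for $F$ and $X$ of class $C^{4,\alpha}$.

\begin{theo}\label{thm:main}
Let $F\in C^3(\bS^2)$ be positive and uniformly elliptic, and let
$X:\Dbar\to\overline{\bR^3_+}$ be an oriented proper $C^3$ immersion
which has constant $H_F$ and satisfies \eqref{eq:young}. Then
$H_F\neq0$, and $X$ is a diffeomorphism onto a Wulff cap
\[
 (c+r_0\Wulff)\cap\overline{\bR^3_+},
 \qquad r_0=\frac{2}{H_F},\quad c\in\bR^3.
\]
\end{theo}

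The homothety ratio $r_0$ has the sign of $H_F$. We do not assume that
$X$ meets the support plane transversely; this follows from the proof.

Lu and Xia carry the Koiso--Palmer argument to the boundary. They write
the surface as a graph next to a tangent Wulff shape and reflect the
linear equation satisfied by the difference. The Hartman--Wintner
theorem and Schauder estimates give an expansion at each umbilic. They
then compare two different boundary reflections, prove that local
agreement with a Wulff shape propagates, and apply the Poincar\'e--Hopf
theorem on the doubled disk. An earlier doubling argument of Bastos
\cite{Bastos} treats general elliptic classes, for disks that extend as
solutions beyond the support surface. The proof below uses none of these
steps.

Wulff caps have also been characterized, in all dimensions and with no
topological assumption, among embedded hypersurfaces by Jia, Wang, Xia
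and Zhang \cite{JWXZ}, and among weakly stable ones by Guo and Xia
\cite{GX}.

\medskip

\noindent\textbf{Idea of the proof.}
We show that the map $Y=\nu_F-\frac{H_F}{2}X$, which already appears in
\cite{KP}, is constant. In a suitable frame $(e_1,e_2)$, its differential
is described by one complex function $q$. The symmetry of the second
derivatives of $Y$ and the boundary condition give
\[
 \abs{e_1q+i\,e_2q}\leq C\abs q\quad\text{in }\Dbar,
 \qquad z^2q\in\bR\quad\text{on }\partial\bD.
\]
The second condition is the one in Nitsche's proof. Stokes' theorem,
applied to an explicit $1$-form, turns these two facts into
\[
 4\int_{\bD}\frac{\abs q^2}{\eps+\abs q^2}
 \leq C_1\int_{\bD}\frac{\eps\abs q^2}{(\eps+\abs q^2)^2}
 \qquad(\eps>0).
\]
As $\eps\to0$, the right side tends to zero and the left side tends to
four times the area of $\{q\neq0\}$. Hence $q\equiv0$.

Several ingredients have precedents. Cauchy--Riemann inequalities are an
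established substitute for holomorphicity in Hopf-type theorems; see
Eschenburg and Tribuzy \cite{ET}, Alencar, do Carmo and Tribuzy
\cite{ACT}, and Alencar and Rosenberg \cite{AR}. There they are used to
show that zeros are isolated and to compute their indices. Working with
a conformal structure other than the induced one is also a known device;
see Bryant \cite{Bryant}. Our vanishing statement,
Proposition~\ref{prop:vanishing}, is in substance the uniqueness theorem
for Riemann--Hilbert problems of negative index in Vekua's theory
\cite{Vekua}, which rests on the similarity principle. The direct proof
given here integrates a Jacobian against a regularization of
$\abs q^{-2}$, an idea related to the logarithmic estimates of
Kangasniemi and Onninen \cite{KO}. Our contribution is the reduction of
Theorem~\ref{thm:main} to this statement, together with a proof of it
that requires no information about the zero set of $q$.

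\medskip

\noindent\textbf{Organization of the paper.}
Section~2 fixes the notation, recalls the anisotropic Joachimsthal lemma
and chooses the frame. Section~3 derives the two properties of $q$.
Section~4 contains the integral argument and the proof of
Theorem~\ref{thm:main}.

\medskip

\noindent\textbf{Disclosure on AI assistance.}
The proof and the text were produced by an AI language model and have
not been refereed.

\section{Preliminaries}

Let $F$ and $X$ be as in Theorem~\ref{thm:main}. We write $z=x+iy$ on
$\Dbar$, oriented by $dx\wedge dy$. On $\partial\bD$ we write
$z=e^{i\theta}$ and $\tau=\partial_\theta$.

Since $d\Phi_\xi=A_F(\xi)$ maps $\xi^\perp$ to itself,
$d\nu_F=A_F(\nu)\,d\nu$ is tangent to the surface. Thus there is an
endomorphism field $S_F$ of $T\Dbar$ with
\[
 d\nu_F=dX\circ S_F,\qquad \tr S_F=H_F.
\]
As in \cite{LX}, we use the Riemannian metric
\[
 g_F(v,w):=\inner{A_F(\nu)^{-1}dX(v)}{dX(w)}.
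\]
The form $g_F(S_Fv,w)=\inner{d\nu(v)}{dX(w)}$ is symmetric, so $S_F$ is
$g_F$-self-adjoint. Up to the boundary, $\nu_F$ is of class $C^2$, and
$S_F$ and $g_F$ are of class $C^1$.

The first lemma is known for transverse intersections
\cite[Proposition~4.1]{GX}, \cite[Proposition~3.3]{LX}. We repeat its
proof and add the tangential case.

\begin{lemm}\label{lem:joachimsthal}
At every point of $\partial\bD$, $\tau$ is an eigenvector of $S_F$.
\end{lemm}

\begin{proof}
Let $\ell=\inner{X}{E_3}$. Differentiating $\ell=0$ and \eqref{eq:young}
along the boundary, we find
\[
 d\ell(\tau)=0,\qquad d\ell(S_F\tau)=\inner{d\nu_F(\tau)}{E_3}=0.
\]
At a boundary point where $d\ell\neq0$, the kernel of $d\ell$ is a line,
so $S_F\tau\in\bR\tau$. If $d\ell$ vanishes along a boundary arc, then
$\nu$ is constantly $E_3$ or $-E_3$ on that arc, so $S_F\tau=0$ there.
These two cases cover a dense subset of $\partial\bD$, and the lemma
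follows by continuity.
\end{proof}

\begin{lemm}\label{lem:frame}
There is a positively oriented $g_F$-orthonormal $C^1$ frame $(e_1,e_2)$
on $\Dbar$ such that, on $\partial\bD$, $\tau$ is a positive multiple of
$\cos\theta\,e_1+\sin\theta\,e_2$.
\end{lemm}

\begin{proof}
Apply the Gram--Schmidt process for $g_F$ to $(\partial_x,\partial_y)$,
and let $\phi(\theta)$ be a continuous determination of the angle of
$\tau$ in the resulting frame. The increment $\phi(2\pi)-\phi(0)$ lies
in $2\pi\mathbb Z$ and varies continuously when $g_F$ is deformed
linearly to the Euclidean metric. It therefore equals $2\pi$. Thus
$\phi(\theta)-\theta$ is a $C^1$ function on $\partial\bD$. Extend it to
a $C^1$ function $\psi$ on $\Dbar$, and rotate the frame through the
angle $\psi$.
\end{proof}

\section{Frame equations and the boundary condition}

Put
\[
 Y:=\nu_F-\frac{H_F}{2}X,\qquad T:=S_F-\frac{H_F}{2}\Id.
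\]
Because $H_F$ is constant, $dY=dX\circ T$. The field $T$ is trace-free
and $g_F$-self-adjoint. In the frame of Lemma~\ref{lem:frame} it
therefore has the form
\begin{equation}\label{eq:T}
 Te_1=ae_1+be_2,\qquad Te_2=be_1-ae_2,
\end{equation}
with $a,b\in C^1(\Dbar)$. We define $q:=a-ib$. The derivative of a
scalar or vector function $f$ along $e_j$ is denoted by $e_jf$.

\begin{prop}\label{prop:q}
There is a constant $C$ such that
\begin{align}
 \abs{e_1q+i\,e_2q}&\leq C\abs q&&\text{in }\Dbar,\label{eq:CR}\\
 \Ima(z^2q)&=0&&\text{on }\partial\bD.\label{eq:RH}
\end{align}
\end{prop}

\begin{proof}
Let $X_j=e_jX$. By \eqref{eq:T},
\[
 e_1Y=aX_1+bX_2,\qquad e_2Y=bX_1-aX_2.
\]
Since $Y$ is of class $C^2$, we have
$e_1(e_2Y)-e_2(e_1Y)=dX(T[e_1,e_2])$. Expanding the left side yields the
Codazzi equation
\begin{multline*}
 (e_1b-e_2a)X_1-(e_1a+e_2b)X_2\\
 =dX(T[e_1,e_2])+a\,(e_1X_2+e_2X_1)-b\,(e_1X_1-e_2X_2).
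\end{multline*}
The right side is linear in $(a,b)$ with continuous coefficients, and
$X_1,X_2$ are linearly independent on the compact set $\Dbar$. Hence
$\abs{e_1b-e_2a}$ and $\abs{e_1a+e_2b}$ are bounded by a constant
multiple of $\abs q$. This is \eqref{eq:CR}, because
\[
 e_1q+i\,e_2q=(e_1a+e_2b)-i\,(e_1b-e_2a).
\]

On $\partial\bD$, Lemmas~\ref{lem:joachimsthal} and \ref{lem:frame} show
that $\cos\theta\,e_1+\sin\theta\,e_2$ is an eigenvector of $T$. By
\eqref{eq:T}, this means
\[
 0=\sin\theta\,(a\cos\theta+b\sin\theta)
   -\cos\theta\,(b\cos\theta-a\sin\theta)
  =a\sin2\theta-b\cos2\theta.
\]
The last expression is $\Ima(z^2q)$.
\end{proof}

\section{The integral argument on the disk}

The next proposition makes no reference to the immersion.

\begin{prop}\label{prop:vanishing}
Let $(e_1,e_2)$ be a continuous positively oriented frame on $\Dbar$. If
$q\in C^1(\Dbar,\bC)$ satisfies \eqref{eq:CR} and \eqref{eq:RH}, then
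$q\equiv0$.
\end{prop}

\begin{proof}
Write $q=u+iv$, $\rho=\abs q^2$ and $\sigma=x\,dy-y\,dx$. For $\eps>0$,
consider the $1$-form
\[
 \beta_\eps:=\frac{u\,dv-v\,du+2\rho\,\sigma}{\eps+\rho}.
\]
On $\partial\bD$ we have $\sigma=d\theta$ and, by \eqref{eq:RH},
$q=fe^{-2i\theta}$ with $f$ real. Along the boundary, therefore,
\[
 u\,dv-v\,du=\Ima(\bar q\,dq)=-2\rho\,d\theta,
\]
and $\beta_\eps$ restricts to zero on $\partial\bD$.

The identities $d\rho\wedge(u\,dv-v\,du)=2\rho\,du\wedge dv$ and
$d\sigma=2\,dx\wedge dy$, with Stokes' theorem, give
\begin{equation}\label{eq:stokes}
 \int_{\partial\bD}\beta_\eps
 =\int_{\bD}\frac{2\eps\,(du\wedge dv+d\rho\wedge\sigma)}{(\eps+\rho)^2}
  +\int_{\bD}\frac{4\rho}{\eps+\rho}\,dx\wedge dy.
\end{equation}
This computation is valid for every $q\in C^2(\Dbar,\bC)$, with no
boundary condition. Both sides are continuous in the $C^1$ norm of $q$,
so \eqref{eq:stokes} holds for our $q$ by approximation. Its left side
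is then zero.

We bound the first integrand on the right from below. Norms of $1$-forms
are taken in the metric for which $(e_1,e_2)$ is orthonormal, and
$\abs{dq}^2=\abs{du}^2+\abs{dv}^2$. Expanding
$\abs{e_1q+i\,e_2q}^2=(e_1u-e_2v)^2+(e_1v+e_2u)^2$ and using
\eqref{eq:CR}, we obtain
\[
 2\,(du\wedge dv)(e_1,e_2)=\abs{dq}^2-\abs{e_1q+i\,e_2q}^2
 \geq\abs{dq}^2-C^2\rho.
\]
Since $\abs{d\rho}\leq2\abs q\abs{dq}$, we also have
\[
 2\,(d\rho\wedge\sigma)(e_1,e_2)\geq-4\abs q\abs{dq}\abs\sigma
 \geq-\abs{dq}^2-4\abs\sigma^2\rho.
\]
The terms $\abs{dq}^2$ cancel when we add these inequalities. As
$\abs\sigma$ is bounded and $(dx\wedge dy)(e_1,e_2)$ has a positive
minimum on $\Dbar$, there is a constant $C_1$, independent of $\eps$,
with
\[
 2\,(du\wedge dv+d\rho\wedge\sigma)\geq-C_1\rho\,dx\wedge dy.
\]
Now \eqref{eq:stokes} becomes
\[
 4\int_{\bD}\frac{\rho}{\eps+\rho}\,dx\,dy
 \leq C_1\int_{\bD}\frac{\eps\rho}{(\eps+\rho)^2}\,dx\,dy.
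\]
Both integrands lie between $0$ and $1$. As $\eps\to0$, the left one
tends pointwise to the indicator function of $\{q\neq0\}$. The right one
tends to zero at every point, including the points where $\rho=0$. By
dominated convergence, the relatively open set $\{q\neq0\}\subset\Dbar$
has zero area, so it is empty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:q} and \ref{prop:vanishing}, $T\equiv0$. Hence
$Y=\nu_F-\frac{H_F}{2}X$ is constant.

Suppose that $H_F=0$. Then $A_F(\nu)\,d\nu=dY=0$, so $\nu$ is constant.
The height $\inner{X}{E_3}$ has a positive maximum at an interior point,
and there $\nu=\pm E_3$. Thus $\nu\equiv\pm E_3$ and the height is
constant, which contradicts its vanishing on $\partial\bD$.

Therefore $H_F\neq0$, and $X=c+r_0\Phi(\nu)$ with $r_0=2/H_F$ and
$c=-r_0Y$. So $X$ takes values in the strictly convex surface
$W=c+r_0\Wulff$. The plane $\partial\bR^3_+$ meets $W$ in more than one
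point, since both contain the immersed curve $X(\partial\bD)$. It
therefore cuts $W$ transversely, and the cap
$\Omega=W\cap\overline{\bR^3_+}$ is a closed disk. The immersion
$X:\Dbar\to\Omega$ sends interior to interior and boundary to boundary,
so it is a local diffeomorphism of surfaces with boundary. By
compactness it is a covering map, and since $\Omega$ is simply
connected, it is a diffeomorphism.
\end{proof}

\begin{rema}
The half-space and condition \eqref{eq:young} entered the proof that $Y$
is constant only through Lemma~\ref{lem:joachimsthal}. Hence any
immersed $C^3$ disk in $\bR^3$ with constant $H_F$, whose boundary
tangent is everywhere an eigenvector of $S_F$, lies in a plane or in a
translated and rescaled Wulff shape.
\end{rema}

\end{document}
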